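# Irreducible modules of arbitrary rank over Lie conformal superalgebras of types W and S

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyallian, Kac, Liberati and Rudakov classified the finite irreducible modules over $W_n$, $S_{n,b}$ and $\widetilde S_n$. We remove the finiteness hypothesis and allow any number of even variables. Every nontrivial irreducible module embeds in a module induced from an irreducible module over a finite-dimensional jet algebra. We determine exactly when such an induced module has nontrivial singular vectors. There are two sources of degeneracy: generalized de Rham complexes, and odd characteristic directions. The second makes Rudakov's induction theorem false for superalgebras at every height greater than one. We parametrize all irreducible modules outside the characteristic case, and all irreducible modules over $W_1$ and $S_{2,b}$ without exception.

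## 1. Introduction

### Known results

Finite irreducible modules over the Lie conformal superalgebras of types W and S were classified in [BKLR], following [CK, CL]. They are tensor modules or come from the de Rham complex and its dual. The analogue for Lie pseudoalgebras, without odd variables, is in [BDK].

Without odd variables, finiteness can be dropped. Rudakov [R1, R2] described the continuous irreducible modules over the Lie algebras of types W and S, and proved that those of height greater than one are induced. A simpler proof for type W is in [L+].

With odd variables, the results for general $n$ that I know concern tensor modules. Bernstein and Leites [BL] treated $W(m|n)$ with finite-dimensional fibre, and Xue and Wang [XW] allowed any irreducible weight module as fibre. Hu, Lü and Wang [HLW] treated weight fibres for the Laurent version of $S'(1|n)$. Here we allow arbitrary fibres and arbitrary height.

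### Setting

We work over $\mathbb C$, and all modules are $\mathbb Z/2$-graded. Let $A$ be the algebra of formal power series in coordinates $x_0=t,x_1,\dots,x_{m+n-1}$. Of these, $m\ge1$ are even, including $t$, and $n$ are odd. The odd ones are also written $\xi_1,\dots,\xi_n$. Let $\mathfrak m$ be the maximal ideal of $A$, and $V$ the span of the $\partial_i=\partial/\partial x_i$.

Let $L$ be either $W(m|n)=\operatorname{Der}A$ (*type W*), or the derived algebra $S'(m|n)$ of the divergence-free fields (*type S*). In type S we assume $m\ge2$ or $n\ge2$. The standard grading and filtration are
$$L=\prod_{j\ge-1}\mathfrak g_j,\qquad L_j=\prod_{i\ge j}\mathfrak g_i .$$
Here $\mathfrak g_{-1}=V$, and $\mathfrak g_0$ is $\mathfrak{gl}(m|n)$ or $\mathfrak{sl}(m|n)$.

Let $\delta$ be $0$, or the Euler field $\mathrm{Eu}=\sum x_i\partial_i$, or, when $m=1$ and $n\geq 2$ is even, $\zeta=\xi_1\cdots\xi_n\partial_t$. Put
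$$\mathcal L=\mathbb CD\ltimes L,\qquad [D,X]=[\delta,X],\qquad \mathcal P=\mathbb CD+L_0 .$$
Modules over $\mathcal L$ and $\mathcal P$ are assumed *continuous*: each vector is killed by some $L_j$.

By [CK], a module of any rank over a Lie conformal superalgebra is the same as a continuous module over its extended annihilation algebra. For our algebras, the completion of the latter is $\mathcal L$ with $m=1$ ([FK], [BKLR, §§4–6]):

| | $W_n$ | $S_{n,0}$ | $S_{n,b}$, $b\ne0$ | $\widetilde S_n$ |
|---|---|---|---|---|
| type | W | S | S | S |
| $\delta$ | $0$ | $0$ | $\mathrm{Eu}$ | $\zeta$ |

In the last two cases the invariant volume has density $\rho=e^{bt}$ or $\rho=1+\xi_1\cdots\xi_n$, and one takes $\int_0^t\rho\,dt$ as the new even coordinate. In every case the conformal derivation $\partial$ lies in $-\partial_t+\mathcal P$.

The *level* of a nonzero module is the least $h\ge0$ such that $L_{h+1}$ kills a nonzero vector. For nontrivial irreducible modules it is Rudakov's height minus one. We write $\operatorname{Sing}$ for the space of vectors killed by $L_{h+1}$.

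Since $L_{h+1}$ is an ideal of $\mathcal P$, an irreducible $\mathcal P$-module $F$ of level $h$ is a module over the finite-dimensional Lie superalgebra $\mathcal P/L_{h+1}$. As in Rudakov's theory, these modules are our parameters. Put
$$I(F)=\operatorname{Ind}_{\mathcal P}^{\mathcal L}F=\operatorname{Sym}V\otimes F .$$

We need three more definitions.

* **Oscillator modules.** Let $\mathcal C$ be the algebra of polynomial differential operators in variables $dx_i$ of parity opposite to $x_i$. Its degree-zero part $\mathcal C_0$ is a quotient of $U(\mathfrak{gl}(m|n))$. An *oscillator module* is the restriction to $\mathfrak g_0$ of an irreducible $\mathcal C_0$-module. For such $F$, the module $I(F)$ is a term of a de Rham complex with differential $d$. Details are in §4.

* **Characteristic modules.** Let $Z$ be an irreducible $\mathcal P$- or $\mathcal L$-module of level $h\ge1$. The abelian algebra $\mathfrak g_h=L_h/L_{h+1}$ acts on $\operatorname{Sing}Z$. We show in §5 that this space has exactly one associated prime over $\operatorname{Sym}((\mathfrak g_h)_{\bar0})$. Its zero set $\Sigma(Z)$ consists of even functionals on $\mathfrak g_h$. Call $Z$ *characteristic* if $\Sigma(Z)$ lies in the determinantal cone
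$$\mathrm{Char}_h=\{\chi:\ \chi([\mathfrak g_{h+1},\theta])=0\text{ for some }0\ne\theta\in V_{\bar1}\}.$$

* **The $\xi$-grading.** Give the odd coordinates degree $1$ and the even ones degree $0$. Give $D$ degree $n$ if $\delta=\zeta$, and degree $0$ otherwise. Then $\mathcal L=\bigoplus_{j\ge-1}\mathcal L^j$. Put $\mathfrak u=\mathcal L^{>0}\subset\mathcal P$.

### New results

**Theorem A.** Let $F$ range over the irreducible $\mathcal P$-modules, of any dimension.

1. Every irreducible $\mathcal L$-module $M$ with $LM\neq0$ embeds in some $I(F)$, with $F$ of the same level as $M$. The socle of each $I(F)$ has finite length.

2. For $F$ of level $0$, put
$$M(F)=\begin{cases}F\ \text{ with }L\text{ acting by }0,&\mathfrak g_0F=0,\\ I(F)/\ker d,&F\text{ an oscillator module and }\mathfrak g_0F\ne0,\\ I(F),&\text{otherwise.}\end{cases}$$
Then $F\mapsto M(F)$ is a bijection onto the irreducible $\mathcal L$-modules of level $0$, with inverse $\operatorname{Sing}$. The module $I(F)$ is reducible exactly when $F$ is an oscillator module, with one exception: in type W it is irreducible when $F$ is the character $-\operatorname{div}$ of $\mathfrak g_0$.

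3. For $F$ of level $h\ge1$, we have $\operatorname{Sing}I(F)=F$ if and only if $F$ is not characteristic. The map $F\mapsto I(F)$ is a bijection between the non-characteristic irreducible modules of level $h$ over $\mathcal P$ and over $\mathcal L$.

4. Suppose $F$ has level $h\ge1$ and $F^{\mathfrak u}\ne0$; it may be characteristic. Then $I(F)$ has a smallest nonzero submodule $M(F)$. The map $F\mapsto M(F)$ is a bijection from these $F$ onto the irreducible $\mathcal L$-modules $M$ of level $h$ with $M^{\mathfrak u}\ne0$.

**Theorem B.** Let $\delta=0$.

1. For $L=W(m|n)$ with $n\ge1$, and every $h\ge1$, there is an irreducible module of level $h$ that is not isomorphic to any $I(F)$.
2. For $L=W(1|2)$, there is an irreducible $F$ of level $2$ such that $I(F)$ is a direct sum of two nonzero submodules.

**Corollary C.** Theorem A applies to irreducible modules of any rank over $W_n$, $S_{n,b}$ and $\widetilde S_n$. The finite ones are exactly the $M(F)$ with $F$ finite-dimensional of level $0$. For $W_1$ and $S_{2,b}$, the map $F\mapsto M(F)$ parametrizes all irreducible modules.

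Thus the main theorem of [BKLR] is the case $m=1$, $\dim F<\infty$ of Theorem A(2). Note that $D$ acts on such an $F$ by an arbitrary scalar, which does not affect reducibility. Section 6 of the arXiv version of [BKLR] omits this parameter for $\widetilde S_n$ and for the degenerate $S_{n,b}$-modules, $b\neq0$.

One case is not fully parametrized here: characteristic modules of positive level with no $\mathfrak u$-fixed vector. Theorem A(1) places each of them among the finitely many summands of the socle of some $I(F)$, but I do not determine those summands. Theorem B(2) shows that in this case $I(F)$ need have neither a unique maximal nor a smallest nonzero submodule.

## 2. Preliminaries

**Signs.** We use the "even rules" principle. The letters $k,l,p$ denote generic even elements of $V^*$, that is, combinations of basis vectors with supercommuting indeterminate coefficients of matching parity. Likewise $u,u'\in V$ and $\omega,\omega'\in\Lambda^2V$ are generic even elements. An identity in these letters stands for the identities between its coefficients. Other multilinear formulas are also written for even arguments.

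We regard $k$ as a linear function in $A$, and elements of $I(F)$ as $F$-valued polynomials $\phi(p)$. An expression *lies in* a subspace of $I(F)$ if all its coefficients with respect to the letters other than $p$ do.

Define $\omega(k)\in V$ by $(u\wedge u')(k)=\langle k,u\rangle u'-\langle k,u'\rangle u$. Then $\langle k,\omega(k)\rangle=0$.

**Lemma 1.** There is a free $A$-module $T$ of tensor fields, of finite rank, and a surjective homogeneous $\mathcal L$-map $\beta:T\to L$. Here $\mathcal L$ acts by Lie derivatives, with $D$ acting as $\delta$. Moreover, for every field $K\supset\mathbb C$ and every nonzero $v\in K\otimes V_{\bar0}$, the map $\operatorname{ad}v:K\otimes\mathfrak g_{j+1}\to K\otimes\mathfrak g_j$ is surjective.

*Proof.* In type W take $T=L$. In type S take the bivector fields $T=A\otimes\Lambda^2V$ and their divergence,
$$\beta(f\,u\wedge u')=u(f)u'-u'(f)u .$$
These are the standard spanning elements of $S'(m|n)$, so $\beta$ is surjective.

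For $X=e^lu$ and $\tau=e^k\omega$ we have $\beta\tau=e^k\omega(k)$ and $X\tau=e^{k+l}(\langle k,u\rangle\omega-u\wedge\omega(l))$. Hence
$$\beta(X\tau)-[X,\beta\tau]=-\langle l,u\rangle e^{k+l}\omega(l).$$
The right side is minus the contraction of $\tau$ with the differential of $\operatorname{div}X$. So $\beta$ commutes with all fields of constant divergence, in particular with $L$ and $\delta$.

The last assertion follows because differentiation along $v$ is surjective on polynomials and commutes with $\beta$. ∎

Filter $I(F)$ by degree in $p$, and write $\bar\phi$ for the leading homogeneous part of $\phi$. The algebra $\mathcal P$ preserves the filtration. On each quotient $\operatorname{Sym}^rV\otimes F$ it acts by the tensor product action, where $V=\mathcal L/\mathcal P$. In particular $L_1$ acts there only on the coefficients.

**Lemma 2.** Let $F$ be irreducible of level $h$, and $N\subset I(F)$ a nonzero submodule.

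(a) The elements of least degree in $N$ are killed by $L_{h+1}$, and their leading coefficients span $F$.

(b) $N$ has level $h$.

(c) $I(F)$ is Noetherian.

*Proof.* The algebra $L_{h+1}$ lowers degree, and the span in (a) is a nonzero submodule of $F$. This proves (a). If $h\ge1$ and $L_h\phi=0$, then $L_h$ kills the coefficients of $\bar\phi$, so $\phi=0$. This proves (b).

Finally, $\operatorname{gr}I(F)$ is a cyclic module over the finite-dimensional Lie superalgebra $(\mathcal P/L_{h+1})\ltimes V$, and $\operatorname{gr}N$ is a submodule of it. This gives (c). ∎

The next lemma is standard highest weight theory, stated so that the grading need not be inner. Compare [CM].

**Lemma 3.** Let $\mathfrak G=\mathfrak G^-\oplus\mathfrak G^0\oplus\mathfrak G^+$ be a $\mathbb Z$-graded Lie superalgebra. Let $F$ be an irreducible module with $G:=F^{\mathfrak G^+}\ne0$ and $\mathfrak G^-F\ne F$. Then $G$ is irreducible over $\mathfrak G^0$, and $F$ is graded with top component $G$. Among such modules, $F$ is determined by $G$.

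*Proof.* Any nonzero $\mathfrak G^0$-submodule $G'\subset G$ generates $F$, so $F=G'+\mathfrak G^-F$. It follows first that $G\cap\mathfrak G^-F=0$, and then that $G'=G$.

Therefore the kernel of the map from the induced module $U(\mathfrak G^-)\otimes G$ onto $F$ lies in the part of negative degree. Being maximal, it is the largest submodule contained in that part. That submodule is graded and depends only on $G$. ∎

## 3. Proof of Theorem A(1)

The construction is modelled on the $A$-cover of Billig and Futorny [BF].

Let $\mathcal H$ be the space of linear maps $T\to M$ that vanish on some $\mathfrak m^jT$. For $f\in A$ and $X\in\mathcal L$ put
$$(f\gamma)(\tau)=\gamma(f\tau),\qquad (X\gamma)(\tau)=X\gamma(\tau)-\gamma(X\tau).$$
Then $[X,f]=X(f)$ on $\mathcal H$, and each $\gamma$ is killed by a power of $\mathfrak m$. The $\mathcal L$-action is continuous, because $\gamma$ has finite-dimensional image and $L_jT\subset\mathfrak m^jT$.

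The formula $\gamma_v(\tau)=\beta(\tau)v$ defines an $\mathcal L$-map $M\to\mathcal H$. It is nonzero since $LM\ne0$, and hence injective. Fix a nonzero homogeneous $v\in M$. The $(A,\mathcal L)$-module generated by $\gamma_v$ has an irreducible quotient $Q$. The image of $\gamma_v$ in $Q$ is nonzero, so $M$ embeds in $Q$.

On $Q$, the operators $x_i,\partial_i$ satisfy the Weyl–Clifford relations, and the $x_i$ act locally nilpotently. Kashiwara's lemma says that in this situation $Q=\operatorname{Sym}V\otimes F$, where $F=\{q\in Q:\mathfrak mq=0\}$. Since $\mathcal P$ preserves $\mathfrak m$, it preserves $F$. Thus $Q\cong I(F)$.

For any $\mathcal P$-submodule $F'\subset F$, the space $\operatorname{Sym}V\otimes F'$ is stable under both $A$ and $\mathcal L$. Hence $F$ is irreducible. The remaining assertions follow from Lemma 2. ∎

## 4. Level zero

Here $\mathcal P/L_1=\mathbb CD\oplus\mathfrak g_0$ with $D$ central. By Dixmier's version of Schur's lemma, $D$ is a scalar on $F$, so $F$ is irreducible over $\mathfrak g_0$. Lemma 2(a) therefore also holds for $L$-submodules. All classes of modules below are closed under parity change, which we suppress.

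Put $E_{k,u}=k\,u\in\mathfrak{gl}(m|n)$ and $E_{00}=t\partial_t$. From $[v,e^ku]=\langle k,v\rangle e^ku$ for $v\in V$, we obtain
$$(e^ku\cdot\phi)(p)=\bigl(\langle p,u\rangle+E_{k,u}\bigr)\phi(p-k).\tag{1}$$
In type S we use this formula only for the fields $Y_{k,\omega}=e^k\omega(k)$, whose coefficients lie in $L$.

### Oscillator modules

The algebra $\mathcal C$ is generated by odd elements $\varepsilon_k$ of degree $1$ and $\iota_u$ of degree $-1$, linear in $k$ and $u$, with relations
$$\varepsilon_k^2=\iota_u^2=0,\qquad \varepsilon_k\iota_u+\iota_u\varepsilon_k=\langle k,u\rangle .$$
We write $\varepsilon_i=\varepsilon_{x_i}$ and $\iota_i=\iota_{\partial_i}$. The assignment $E_{k,u}\mapsto-\iota_u\varepsilon_k$ defines a surjection $U(\mathfrak{gl}(m|n))\to\mathcal C_0$. Its kernel is generated by the relations
$$E_{k,u}\bigl(E_{k,u'}+\langle k,u'\rangle\bigr)=0 .\tag{2}$$

Indeed, (2) holds in $\mathcal C_0$ because $\varepsilon_k^2=0$. Conversely, modulo (2) the symbol of $E_{k_1,u_1}\cdots E_{k_j,u_j}$ is skew in the $k_i$, and hence also in the $u_i$. So the associated graded algebra of the quotient by (2) is a quotient of $\bigoplus_j\Lambda^jV^*\otimes\Lambda^jV=\operatorname{gr}\mathcal C_0$. This argument also applies when $m=0$.

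Grade $\mathfrak{gl}(m|n)$ and $\mathfrak g_0$ by $\operatorname{ad}E_{00}$. The components $\mathfrak n^+$ and $\mathfrak n^-$ of degrees $\pm1$ are spanned by the $t\partial_i$ and the $x_i\partial_t$ with $i\ne0$. On an irreducible $\mathcal C_0$-module we have $E_{00}(E_{00}+1)=0$. So $\mathfrak n^\pm$ act nilpotently, and Lemma 3 applies. Any nonzero $\mathfrak g_0$-submodule meets the top component, and contains it because $E_{00}$ is a scalar there. Hence oscillator modules are irreducible in type S as well.

An irreducible $\mathcal C_0$-module $F$ is the component $F_0$ of a unique graded-irreducible $\mathcal C$-module $\bigoplus_jF_j$. It is the quotient of $\mathcal C\otimes_{\mathcal C_0}F$ by the largest graded submodule that vanishes in degree $0$. If $F_j\ne0$, then $F_j$ is irreducible over $\mathcal C_0$, and
$$F_{j+1}=\sum_i\varepsilon_iF_j,\qquad F_{j-1}=\sum_i\iota_iF_j .$$

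If $\mathfrak{sl}(m|n)$ acts trivially on $F_j\neq0$, then $F_j$ is a line with $E_{k,u}=c\langle k,u\rangle$ and $c\in\{-1,0\}$. Call these two lines $\mathbf v$ (for $c=-1$) and $\mathbf 1$ (for $c=0$). They generate the Fock modules $\mathcal C/\sum\mathcal C\iota_i$ and $\mathcal C/\sum\mathcal C\varepsilon_i$. Thus, for $F_j\ne0$,
$$F_{j-1}=0\iff F_j\cong\mathbf v,\qquad F_{j+1}=0\iff F_j\cong\mathbf 1.\tag{3}$$
The component just below $\mathbf 1$ has dimension $m+n$.

On $I(F_j)$, formula (1) becomes Cartan's formula
$$(e^ku\cdot\phi)(p)=(\varepsilon_p\iota_u+\iota_u\varepsilon_{p-k})\,\phi(p-k).\tag{4}$$
Hence $d=\varepsilon_p:I(F_j)\to I(F_{j+1})$ commutes with $W(m|n)$, and $d^2=0$. If $D-\delta$ acts on $F$ by the scalar $\alpha$, we let $D$ act on every $I(F_j)$ as $\delta+\alpha$. Then $d$ is an $\mathcal L$-map.

### Reducibility

**Lemma 4.** If $I(F)$ is reducible over $L$, then $F$ is an oscillator module.

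The first step of the proof, extracting a top coefficient from a product of two fields, follows [LLZ, XW, HLW].

*Proof.* Let $N$ be a nonzero proper submodule, so that $N\cap F=0$. Let $0\ne\phi\in N$. Fix an even coordinate $x_a$, and take $u,u'$ with $\langle x_a,u\rangle=\langle x_a,u'\rangle=0$. Put
$$k=sx_a,\qquad\omega=\partial_a\wedge u,\qquad\omega'=\partial_a\wedge u' .$$
By (1), the coefficient of $s^4$ in $Y_{l-k,\omega}Y_{k,\omega'}\phi$ is $E_{x_a,u}E_{x_a,u'}\phi(p-l)$. Its part of degree $\deg\phi$ in $l$ is $E_{x_a,u}E_{x_a,u'}\bar\phi(-l)$, which lies in $N\cap F=0$. By Lemma 2(a),
$$E_{x_a,u}E_{x_a,u'}F=0.\tag{5}$$
In type W, the coefficient of $s^2$ in $(e^{l-st}\partial_t)(e^{st}\partial_t)\phi$ gives in the same way $E_{00}(E_{00}+1)F=0$.

By (5), $(\mathfrak n^+)^2F=0$. The abelian algebra $\mathfrak n^-$ also acts nilpotently, since each $x_i\partial_t$ has square zero: this is automatic for odd $x_i$, and follows from (5) for even $x_i$. By Lemma 3, $F$ is graded with irreducible top $G=F^{\mathfrak n^+}$.

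In type S, extend $F$ to $\mathfrak{gl}(m|n)$ by letting $E_{00}$ be the grading operator that vanishes on $G$. In type W, $E_{00}$ acts on $G$ by $0$ or $-1$. If it acts by $-1$, then $\mathfrak n^-G=0$, so $F=G$, and $[\mathfrak n^+,\mathfrak n^-]F=0$ gives $F\cong\mathbf v$. So in both types we may assume $E_{00}G=0$.

Now let $k,u,u'$ involve only the coordinates other than $t$. Put $y=E_{k,\partial_t}$ and
$$H_u=[E_{t,u},y]=\langle k,u\rangle E_{00}-E_{k,u}.$$
Then $[H_u,y]=-2\langle k,u\rangle y$. For $g\in G$, relation (5) gives
$$0=E_{t,u}E_{t,u'}y^2g=2H_u\bigl(H_{u'}-\langle k,u'\rangle\bigr)g=2E_{k,u}\bigl(E_{k,u'}+\langle k,u'\rangle\bigr)g .$$
These are the relations (2) for $\mathfrak{gl}(m-1|n)$. So $G=G_0$ for a graded-irreducible module $\bigoplus G_j$ over the corresponding algebra $\mathcal C'$.

The module $\Lambda[\varepsilon_0]\otimes\bigoplus G_j$ is graded-irreducible over $\mathcal C=\operatorname{End}\Lambda[\varepsilon_0]\otimes\mathcal C'$. Its component $\varepsilon_0G_0\oplus G_1$ is an irreducible $\mathcal C_0$-module. The top of this component is $\varepsilon_0G_0\cong G$, on which $E_{00}=0$. By Lemma 3 the component is isomorphic to $F$. ∎

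### Submodules of the de Rham complex

Write $p_0=\langle p,\partial_t\rangle$.

**Lemma 5.** Suppose $0\neq\psi\in I(F_j)$ satisfies $d\psi=0$ and $\iota_{\omega(p)}\psi=0$ for all $\omega$. Then $F_{j-1}\cong\mathbf v$.

*Proof.* Take $\omega=\partial_t\wedge u$ with $\langle t,u\rangle=0$, so that $\iota_{\omega(p)}=p_0\iota_u-\langle p,u\rangle\iota_0$. Let $f\in F_j$ be a nonzero coefficient of $\psi$ at a monomial containing the highest power of $p_0$. The two equations give $\varepsilon_0f=0$ and $\iota_if=0$ for $i\ne0$. Then $f=\varepsilon_0\iota_0f$, so $\iota_0f$ is a nonzero vector of $F_{j-1}$ killed by every $\iota_i$. ∎

**Lemma 6.** Let $N$ be a nonzero $L$-submodule of $I(F_j)$.

(a) In type W, if $F_j\cong\mathbf v$ then $N=I(F_j)$.

(b) If $F_j\not\cong\mathbf v$, then $N\cap dI(F_{j-1})\ne0$.

(c) If neither $F_j$ nor $F_{j-1}$ is $\mathbf v$, then $N\supset dI(F_{j-1})$.

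Here the isomorphisms with $\mathbf v$ are as $\mathcal C_0$-modules.

*Proof.* Let $0\neq\phi\in N$.

(a) We have $e^k\partial_t\cdot\phi=\langle p-k,\partial_t\rangle\phi(p-k)$. Its top part in $k$ is nonzero and independent of $p$. So $N$ meets $F_j$.

(b) Since $N$ is a $\operatorname{Sym}V$-module, we may substitute $k=sp$ in $Y_{k,\omega}\phi$ and remain in $N$. The coefficient of $s^2$ is
$$E_{p,\omega(p)}\phi=-\iota_{\omega(p)}d\phi=d\,\iota_{\omega(p)}\phi .$$
If $d\phi\ne0$, this is nonzero for some $\omega$, by Lemma 5 applied to $d\phi$. If $d\phi=0$, then $p_0\phi=d\iota_0\phi$ is a nonzero element of $N\cap dI(F_{j-1})$.

(c) By (b) we may assume $d\phi=0$. Then (4) gives $Y_{k,\omega}\phi=d\bigl(\iota_{\omega(k)}\phi(p-k)\bigr)$. So $\iota_{\omega(k)}\phi(p-k)$ lies in the submodule $d^{-1}N$ of $I(F_{j-1})$. Its part of degree $1+\deg\phi$ in $k$ is $\iota_{\omega(k)}\bar\phi(-k)$. This is nonzero for some $\omega$, by Lemma 5 applied to $\bar\phi$. Hence $d^{-1}N$ meets $F_{j-1}$, and so equals $I(F_{j-1})$. ∎

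### Proof of Theorem A(2)

*Irreducibility.* For non-oscillator $F$ this is Lemma 4. Let $F$ be an oscillator module with $\mathfrak g_0F\ne0$. Then $F_1\ne0$ by (3), so $M(F)\cong dI(F)\ne0$. If $F\not\cong\mathbf v$, this module is irreducible by Lemma 6(c) with $j=1$. If $F\cong\mathbf v$, we are in type W and Lemma 6(a) applies.

*Injectivity.* Each $M(F)$ is an irreducible $L$-module, graded by degree in $p$, with $F$ in degree $0$. A homogeneous singular vector of positive degree would generate a proper submodule. So $\operatorname{Sing}M(F)=F$. Also, $M(F)$ is the unique irreducible graded quotient of $I(F)$. In type S it is therefore independent of the chosen extension of $F$ to $\mathcal C_0$.

*Surjectivity.* Modules with $LM=0$ are one-dimensional and are on the list. Otherwise $M\subset I(F)$ by Theorem A(1), and we may assume that $F$ is an oscillator module.

If neither $F$ nor $F_{-1}$ is $\mathbf v$, then $M=dI(F_{-1})$ by Lemma 6(c). This is $M(F_{-1})$, since $F_{-1}\not\cong\mathbf 1$ by (3).

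Otherwise $M$ embeds in $I(\mathbf v)$. This follows from Lemma 6(b), because $d$ is injective on $I(\mathbf v)$, where $\iota_0d=p_0$. In type W we conclude that $M\cong I(\mathbf v)=M(\mathbf v)$. In type S we have $I(\mathbf v)\cong I(\mathbf 1)$, and the component below $\mathbf 1$ has dimension $m+n>1$. So the previous case applies.

*Reducibility.* If $F\not\cong\mathbf v$ is an oscillator module, then $dI(F_{-1})$ is a nonzero proper submodule of $I(F)$. In type S this also covers $I(\mathbf v)\cong I(\mathbf 1)$. Together with Lemmas 4 and 6(a), this proves the last assertion. ∎

For $n\ge2$ there are many infinite-dimensional oscillator modules. Examples for $m=1$ are the homogeneous components of $\Lambda[dt]\otimes\prod_i(d\xi_i)^{\mu_i}\,\mathbb C[d\xi_1^{\pm1},\dots,d\xi_n^{\pm1}]$ with all $\mu_i\notin\mathbb Z$.

## 5. Positive level

Let $F$ be irreducible of level $h\ge1$, and put $B=\operatorname{Sym}((\mathfrak g_h)_{\bar0})$. The odd elements of $\mathfrak g_h$ anticommute on $F$. So every nonzero $\mathfrak g_h$-submodule of a direct sum of copies of $F$ contains a nonzero $B$-submodule that they all kill.

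**Lemma 7.** The $B$-module $F$ has exactly one associated prime $\mathfrak q$, and its zero set is not $\{0\}$. For every nonzero submodule $N\subset I(F)$, the only associated prime of $\operatorname{Sing}N$ is $\mathfrak q$.

*Proof.* Since $B$ is Noetherian, an associated prime $\mathfrak q$ exists. For $X\in\mathcal P$ and $f\in F$, the Leibniz rule gives
$$\mathfrak q^{j+1}Xf\subset X\mathfrak q^{j+1}f+\operatorname{Sym}(\mathfrak g_h)\,\mathfrak q^jf .$$
So the vectors killed by a power of $\mathfrak q$ form a nonzero submodule, which is $F$. Hence $\mathfrak q$ is contained in every associated prime, and by symmetry it is the only one.

If its zero set were $\{0\}$, then $\mathfrak g_h$ would kill a nonzero vector, contrary to the definition of level. Finally, $\operatorname{Sing}N$ is nonzero by Lemma 2, and the quotients of its degree filtration embed in direct sums of copies of $F$. ∎

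With Theorem A(1), this justifies the definition of $\Sigma$. It also shows that $\Sigma(M)=\Sigma(F)$ for every irreducible $M\subset I(F)$.

Let $K$ be the fraction field of $B/\mathfrak q$. Let $\chi:\mathfrak g_h\to K$ be the tautological even functional, which is nonzero by Lemma 7. Put
$$V_\chi=\{v\in K\otimes V:\ \chi([\mathfrak g_{h+1},v])=0\}.$$
This is a $\mathbb Z/2$-graded subspace, and its even part is zero by Lemma 1. Its odd part is nonzero exactly when the $n\times n$ minors defining $\mathrm{Char}_h$ lie in $\mathfrak q$. Thus $V_\chi\ne0$ if and only if $F$ is characteristic.

The next lemma refines the leading-term argument of [R1, L+].

**Lemma 8.** $\operatorname{Sing}I(F)=F$ if and only if $V_\chi=0$.

*Proof.* Let $F'\subset F$ be the subspace killed by $\mathfrak q$ and $(\mathfrak g_h)_{\bar1}$. It is nonzero, and by Lemma 7 it is torsion-free over $B/\mathfrak q$.

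Suppose $V_\chi\ne0$. After clearing denominators, it contains an element $\sum c_i\partial_{\xi_i}$ with $c_i\in B/\mathfrak q$ not all zero. For $0\ne f\in F'$, the vector $\sum\partial_{\xi_i}\otimes c_if$ is nonzero. It is killed by $L_{h+2}$, and $y\in\mathfrak g_{h+1}$ sends it to $\sum\chi([y,\partial_{\xi_i}])c_if=0$. So it is a singular vector outside $F$.

Conversely, suppose there are singular vectors of degree $r\ge1$. Their leading terms, together with $0$, form a $\mathfrak g_h$-submodule of $\operatorname{Sym}^rV\otimes F$. So one of these vectors, say $\phi$, has all its leading coefficients in $F'$.

Move $y\in\mathfrak g_{h+1}$ to the right through a monomial $v_1\cdots v_r\otimes f$. The term with no commutator vanishes. A term with $j$ commutators has degree at most $r-j$ if $j\le h+1$, and at most $r-j+1$ otherwise. Since $h\ge1$, only $j=1$ contributes in degree $r-1$.

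Therefore $y\phi=0$ implies that, over $K$, the derivative of $\bar\phi$ along the covector $\chi([y,\cdot\,])$ is zero. If $V_\chi=0$, these covectors span $K\otimes V^*$. Then all partial derivatives of $\bar\phi$ vanish, which is impossible for $r\ge1$. ∎

*Proof of Theorem A(3).* The first assertion is Lemma 8. If $F$ is not characteristic, every nonzero submodule of $I(F)$ meets $\operatorname{Sing}I(F)=F$ by Lemma 2. So $I(F)$ is irreducible and determines $F$.

Conversely, a non-characteristic irreducible $M$ embeds in some $I(F)$ with $\Sigma(F)=\Sigma(M)$. Hence $M=I(F)$. ∎

*Remark.* Every nonzero even $\chi$ occurs: an irreducible quotient of $\operatorname{Ind}_{L_h}^{\mathcal P}\chi$ has $\Sigma=\{\chi\}$. The cone $\mathrm{Char}_h$ is a proper subvariety. Indeed, it does not contain the functional "coefficient of $t^{h+1}\partial_t$", because for each $i$ some element of $\mathfrak g_{h+1}$ has $\partial_t$-component $\xi_it^{h+1}\partial_t$.

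## 6. Proof of Theorem A(4)

Superscripts refer to the $\xi$-grading. The algebra $\mathcal L^{-1}=V_{\bar1}\oplus\mathcal P^{-1}$ is odd and abelian, and $\mathcal L^0=V_{\bar0}\oplus\mathcal P^0$ is purely even.

Let $F^{\mathfrak u}\ne0$. Since $\mathcal P^{-1}$ acts nilpotently, Lemma 3 shows that $F$ is graded, with finitely many nonzero components. Apply Lemma 3 again with the grading reversed. It shows that $G=F^{\mathcal P^{-1}}$ is an irreducible $\mathcal P^0$-module that determines $F$.

The module $G$ has level $h$ over $\mathcal P^0$. Indeed, the components $\mathfrak g_h^j$ with $j\ne0$ act nilpotently and commute with $\mathfrak g_h^0$. So if $\mathfrak g_h^0$ killed a nonzero vector of $F$, all of $\mathfrak g_h$ would kill one.

We compute $Z=I(F)^{\mathcal L^{-1}}$. Put $\Theta=\partial_{\xi_1}\cdots\partial_{\xi_n}$. The vectors killed by $V_{\bar1}$ are the $\Theta\phi$ with $\phi\in\operatorname{Sym}V_{\bar0}\otimes F$. For $k\in V_{\bar0}^*$ and $\theta\in V_{\bar1}$ we have
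$$e^k\theta\cdot\Theta\phi(p)=\pm\,\Theta\,\bigl((e^k-1)\theta\bigr)\phi(p-k),$$
where $(e^k-1)\theta$ acts on the coefficients. The Taylor coefficients of the fields $(e^k-1)\theta$ span $\mathcal P^{-1}$ topologically. Hence
$$Z=\operatorname{Sym}V_{\bar0}\cdot\Theta\otimes G=\operatorname{Ind}_{\mathcal P^0}^{\mathcal L^0}(\Theta\otimes G).$$
Here $\Theta\otimes G$ is $G$ twisted by the trace of $\mathcal P^0$ on the $n$-dimensional space $\mathcal L^{-1}/\mathcal P^{-1}$. This character is independent of $F$ and vanishes on $L_1\cap\mathcal P^0$.

The proofs of Lemmas 2, 7 and 8 apply word for word to the pair $(\mathcal L^0,\mathcal P^0)$, with $V_{\bar0}$ in place of $V$. The surjectivity in Lemma 1 persists because $\operatorname{ad}v$ preserves $\xi$-degree for even $v$. There are now no odd directions, so $V_\chi=0$. Thus $Z$ is irreducible over $\mathcal L^0$, and its space of singular vectors is $\Theta\otimes G$.

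The algebra $\mathcal L^{-1}$ acts locally nilpotently on $I(F)$. So every nonzero submodule meets $Z$, and therefore contains it. Hence $M(F)=U(\mathcal L)Z$ is the smallest nonzero submodule. It determines $Z=M(F)^{\mathcal L^{-1}}$, then $G$, then $F$. Also $M(F)^{\mathfrak u}\ne0$, because $I(F)$ has only finitely many $\xi$-degrees.

Conversely, let $M$ be irreducible of level $h$ with $M^{\mathfrak u}\ne0$, and embed it in some $I(F)$. The leading term of a nonzero $\mathfrak u$-fixed vector is $\mathfrak u$-fixed in $\operatorname{Sym}^rV\otimes F$. Since $\mathfrak u$ raises $\xi$-degree in $\operatorname{Sym}^rV$, the coefficients at the monomials of least $\xi$-degree are $\mathfrak u$-fixed. So $F^{\mathfrak u}\ne0$, and $M=M(F)$. ∎

## 7. Proof of Theorem B

We let $D$ act by $0$. We use a special case of Blattner's criterion [Bl], and include the proof since we need it for superalgebras.

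**Lemma 9.** Let $\mathfrak k$ be an ideal of a Lie superalgebra $\mathfrak G$, and $\psi$ an even character of $\mathfrak k$. Suppose that its stabilizer $\mathfrak H=\{x:\psi([x,\mathfrak k])=0\}$ has finite codimension. If $E$ is an irreducible $\mathfrak H$-module on which $\mathfrak k$ acts by $\psi$, then $\operatorname{Ind}_{\mathfrak H}^{\mathfrak G}E$ is irreducible.

*Proof.* For $y\in\mathfrak k$, the operator $y-\psi(y)$ lowers the PBW degree. On leading terms in $\operatorname{Sym}(\mathfrak G/\mathfrak H)\otimes E$ it acts as the derivative along $\psi([y,\cdot\,])$. These covectors span $(\mathfrak G/\mathfrak H)^*$. So every nonzero submodule meets $E$. ∎

### Part 1

Put $\xi=\xi_n$, $\theta=\partial_\xi$ and $J=\xi\theta$. Let $A'$ and $W'$ be the functions and vector fields in the other coordinates. The eigenspaces of $\operatorname{ad}J$ on $L$, with eigenvalues $-1,0,1$, are
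$$A'\theta,\qquad W'\ltimes A'J,\qquad \xi W' .$$

Define a character of the abelian ideal $A'J$ of $W'\ltimes A'J$ by $\psi(fJ)=(\partial_t^hf)(0)$. Its stabilizer $W'_\psi$ in $W'$ contains all fields with coefficients in $\mathfrak m^{h+1}$. Extend $\psi$ by zero on $W'_\psi$, and put
$$G=\operatorname{Ind}_{W'_\psi\ltimes A'J}^{W'\ltimes A'J}\psi ,$$
with generator $v$. By Lemma 9, $G$ is irreducible. Also $JG=0$, since $\psi(J)=0$.

Let $A'\theta$ act on $G$ by zero, induce to $L$, and let $M$ be the irreducible quotient. It is graded by the eigenvalues $0,1,2,\dots$ of $J$, with $G$ in degree $0$.

Let $X\in W'$ have coefficients in $\mathfrak m^{h+1}$. For $g\in A'$, the bracket $[g\theta,\xi X]=gX\pm X(g)J$ kills $v$. So $\xi Xv$ generates a submodule concentrated in positive degrees, and must be zero. The other components of $L_{h+1}$ kill $v$ by construction. Hence $L_{h+1}v=0$, and $M$ is continuous.

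The element $t^hJ\in L_h$ has eigenvalue $h!$ on $v$. On an irreducible module of level less than $h$ it would act locally nilpotently, by Theorem A(1). So $M$ has level $h$.

Finally, $\theta v=0$. The degree-zero part of $\theta M$ is $[\theta,\xi W']G=W'G$. This does not contain $v$, because $G\cong U(W')/U(W')W'_\psi$ has the augmentation as a quotient. Thus $\ker\theta\ne\operatorname{im}\theta$ on $M$. On every $I(F)=\operatorname{Sym}V\otimes F$ these two spaces coincide. ∎

### Part 2

Let $\lambda$ be the even functional on $\Lambda(\xi_1,\xi_2)$ with $\lambda(1)=\lambda(\xi_1\xi_2)=1$. Its stabilizer in $W(0|2)$ is
$$\mathfrak s=\mathfrak{sl}_2\oplus\operatorname{span}\{(1-\xi_1\xi_2)\partial_{\xi_i}\}\cong\mathfrak{osp}(1|2).$$
Let $tL$ be the fields with all coefficients divisible by $t$. Put $Q=\mathfrak s\ltimes tL$ and $Q_0=Q\cap L_0=\mathfrak{sl}_2\ltimes tL$.

Define a character $\psi$ of $Q$ by $\psi(f(\xi)\,t\partial_t)=\lambda(f)$, and by $\psi=0$ on $\mathfrak s$, $t^2A\partial_t$ and $tA\partial_{\xi_i}$. Put $F=\operatorname{Ind}_{Q_0}^{L_0}\psi$. We show that $F$ is irreducible by applying Lemma 9 twice.

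First, $\mathfrak k=Q_0\cap L_1$ contains $L_2$, so it is an ideal of $L_1$. A complement is $\xi_1\xi_2V$. We have
$$\psi([\xi_1\xi_2\partial_t,\,t^2\partial_t])=2,\qquad \psi([\xi_1\xi_2\partial_{\xi_i},\,\xi_jt\partial_t])=\delta_{ij}.$$
So the stabilizer of $\psi|_{\mathfrak k}$ in $L_1$ is $\mathfrak k$. Hence $E=\operatorname{Ind}_{Q_0}^{Q_0+L_1}\psi$ is irreducible, already over $L_1$.

Second, $L_2$ acts on $E$ by $\psi$, because $[L_1,L_2]\subset L_3$ and $\psi(L_3)=0$. A complement to $Q_0+L_1$ in $L_0$ is spanned by $\xi_1\partial_{\xi_1}$, $\xi_1\partial_t$ and $\xi_2\partial_t$. We have
$$\psi([\xi_1\partial_{\xi_1},\,\xi_1\xi_2t\partial_t])=1,\qquad \psi([\xi_i\partial_t,\,\xi_jt^2\partial_t])=2\lambda(\xi_i\xi_j).$$
So the stabilizer of $\psi|_{L_2}$ in $L_0$ is $Q_0+L_1$. Hence $F$ is irreducible, and it has level $2$.

By induction in stages,
$$I(F)=\operatorname{Ind}_Q^L\bigl(\psi\otimes\operatorname{Ind}_{\mathfrak{sl}_2}^{\mathfrak s}\mathbb C\bigr).$$
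The module $\operatorname{Ind}_{\mathfrak{sl}_2}^{\mathfrak s}\mathbb C$ has dimension $4$ and has a trivial quotient. Finite-dimensional $\mathfrak{osp}(1|2)$-modules are completely reducible, so it is decomposable. Hence so is $I(F)$. ∎

## 8. Proof of Corollary C

Let $m=1$, and let $M\subset I(F)$ be irreducible and finitely generated over $\mathbb C[\partial]$. Let $M_{\min}$ consist of $0$ and the elements of least degree in $M$. Since $\partial$ multiplies leading terms by $-p_0$, the map $\mathbb C[\partial]\otimes M_{\min}\to M$ is injective. So $M_{\min}$ is finite-dimensional, and by Lemma 2(a) so is $F$.

Suppose $F$ has level $h\ge1$. Take $H=\mathrm{Eu}$ in type W, and $H=nt\partial_t+\sum\xi_i\partial_{\xi_i}$ in type S. Then $H\in\mathfrak g_0$, and $\operatorname{ad}H$ has no zero eigenvalue on $\mathfrak g_h$. In type S this holds because the only monomial fields of weight zero are $t\partial_t$, the $\xi_i\partial_{\xi_j}$, and $\xi_1\cdots\xi_n\partial_t$, and the last is not in $L$.

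So $\mathfrak g_h$ is spanned by supercommuting operators that are nilpotent on $F$. It therefore kills a nonzero vector, a contradiction. Hence $M$ has level $0$. By Theorem A(2), $\operatorname{Sing}M$ is irreducible over $\mathcal P$, so it equals $M_{\min}$ and is finite-dimensional. Conversely, $M(F)$ is finite whenever $F$ is finite-dimensional of level $0$.

For $W_1$ and $S_{2,b}$ we have $\mathcal L^j=0$ for $j\ge2$. In the second case this uses $\xi_1\xi_2\partial_t\notin S'(1|2)$. So $\mathfrak u=\mathcal L^1$ is odd and abelian, and it kills a nonzero vector in every nonzero continuous module. Parts (2) and (4) of Theorem A then cover all irreducible modules. ∎
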